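\documentclass[12pt,envcountsame,envcountsect]{llncs}
\usepackage{a4wide,amssymb,amsmath,enumerate}
\title{Hanf normal forms from a single finite structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\def\bN{\mathbb N}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\dist{\mathrm{dist}}
\def\sphere{\mathrm{sph}}
\begin{document}
\maketitle

\begin{abstract}
  Bollig and Kuske proved that, over structures of bounded degree,
  first-order formulas can be brought into Hanf normal form in triply
  exponential time. We give a simpler proof. Every existential
  quantifier is expanded into a disjunction over the elements of one
  fixed finite structure, and every disjunct is guarded by one Hanf
  sentence. We also give a short proof of the matching lower bound.
\end{abstract}

\section{Introduction}

The theorems of Hanf \cite{Han65,FagSV95} and Gaifman \cite{Gai82}
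make precise that first-order logic is local, and each of them comes
with a normal form. In Hanf's case, every sentence is equivalent, over
structures of bounded degree, to a Boolean combination of statements
``at least $m$ elements have a neighbourhood isomorphic to $\tau$''.
This normal form is used in algorithms that evaluate queries
\cite{See96,DurG07,Lin08} or maintain their results under updates
\cite{BerKS17}. Hence one wants to compute it efficiently.

Seese \cite{See96} showed that it is computable. Durand and Grandjean
\cite{DurG07} and Lindell \cite{Lin08} gave primitive recursive
algorithms. Bollig and Kuske \cite{BolK12} then settled the
complexity: three exponentials are sufficient and necessary. Their
construction was extended to classes with a given neighbourhood growth
by Harwath, Heimberg, and Schweikardt \cite{HarHS15}, and to counting
logics by Heimberg, Kuske, and Schweikardt \cite{HeiKS16,KusS17}. These
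constructions work from the inside out. A normal form for $\varphi$ is
rewritten into one for $\exists x:\varphi$, and the growth of the
formula is controlled along the way.

In this paper, no normal form is ever rewritten. We let $\cU$ be a
disjoint union of several copies of all small structures, and we
evaluate the given formula in $\cU$, replacing each quantifier by a
finite disjunction. The only change to the usual evaluation is that a
Hanf sentence is attached to each choice of an element $v$ of $\cU$. It
says that the structure of interest has enough elements that look like
$v$. The result is already the normal form. The construction treats
all choices of $v$ alike, its correctness follows from one
back-and-forth step, and its running time is obtained by counting
tuples in~$\cU$.

The back-and-forth step, with its distinction between near and far
elements, is the classical one of Hanf and of Fagin, Stockmeyer, and
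Vardi \cite{Han65,FagSV95}. Raising a threshold by the number of near
elements is taken from \cite{BolK12}. Expanding quantifiers over a
finite domain is folklore, and the model checking algorithm of Frick
and Grohe \cite{FriG04} also evaluates a formula from the outside in
with the help of neighbourhood types, there in the input structure.
What we have not found in the literature is the guarded expansion over
a structure that is fixed in advance. All proofs below are
self-contained.

\section{Definitions and background}

We fix a finite signature $L$ of relation symbols of positive arity.
Constants hidden in the $O$-notation may depend on $L$. Structures are
$L$-structures and may be infinite. We use the notation of
\cite{BolK12}.

Two distinct elements of a structure $\cA$ are \emph{adjacent} if they
occur together in a tuple of some relation. The distance $\dist^\cA$
and the \emph{degree} of $\cA$ refer to the resulting graph. Two
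formulas are \emph{$f$-equivalent} if they are satisfied by the same
assignments in every structure of degree $\le f$. For a tuple
$\bar a=(a_1,\dots,a_k)$ and $d\ge1$, let
\[
  B_d^\cA(\bar a)=\{b\in\cA\mid \dist^\cA(a_i,b)<d\text{ for some }i\}
  \quad\text{and}\quad
  S_d^\cA(\bar a)=(\cA\restriction B_d^\cA(\bar a),\bar a)\,.
\]
For the empty tuple $\varepsilon$, both are empty. An object $\tau$ of
the form $S_d^\cA(\bar a)$ is a \emph{$d$-sphere with $k$ centers}; the
number $d$ is regarded as part of $\tau$. A tuple $\bar b$
\emph{realises} $\tau$ in $\cB$ if $S_d^\cB(\bar b)\cong\tau$. We need
three standard facts.

\begin{lemma}\label{L-spheres}
  \begin{enumerate}[(1)]
  \item If $B_d^\cA(\bar a)\subseteq X\subseteq\cA$, then
    $S_d^{\cA\restriction X}(\bar a)=S_d^\cA(\bar a)$.
  \item If $b\notin B_{2d}^\cA(\bar a)$, then $S_d^\cA(\bar ab)$ is the
    disjoint union of $S_d^\cA(\bar a)$ and $S_d^\cA(b)$.
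  \item Let $\pi\colon S_{3d}^\cA(\bar a)\to S_{3d}^\cB(\bar u)$ be an
    isomorphism. Then $S_d^\cA(\bar a)\cong S_d^\cB(\bar u)$, and $\pi$
    maps $B_{2d}^\cA(\bar a)$ onto $B_{2d}^\cB(\bar u)$. For all
    $b\in B_{2d}^\cA(\bar a)$, we have
    \[
      S_d^\cA(b)\cong S_d^\cB(\pi(b))\quad\text{and}\quad
      S_d^\cA(\bar ab)\cong S_d^\cB(\bar u\,\pi(b))\,.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Restricting to $X$ does not decrease distances. A path of length
  $<d$ starting in $a_i$ survives the restriction, since the tuples
  that witness its edges lie in $B_d^\cA(\bar a)$.

  (2) If the two balls had a common element or two adjacent elements,
  then some $a_i$ would have distance at most $(d-1)+1+(d-1)<2d$
  from~$b$.

  (3) By (1), a sphere can be computed inside the domain or the range
  of $\pi$ whenever it is contained in it. This applies to the $d$- and
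  $2d$-spheres around $\bar a$ and $\bar u$, and then, by the triangle
  inequality, to the remaining spheres.\qed
\end{proof}

For a finite $d$-sphere $\tau$ with centers $\bar c$, the formula
$\sphere_\tau(\bar x)$ expresses that $\bar x$ realises $\tau$. As
usual, it asserts that there is an induced copy of $\tau$ with centers
$\bar x$ such that the elements at distance $<d-1$ from $\bar c$ in
$\tau$ have no neighbours outside the copy. It can be written down in
time polynomial in the size of $\tau$. A \emph{Hanf formula} has the
form
\[
  \exists^{\ge m}y:\sphere_\tau(\bar x,y)\,,
\]
where the counting quantifier abbreviates its first-order definition of
size $O(m^2)$. If $\bar x$ is empty, we speak of a \emph{Hanf
  sentence}. Boolean combinations of Hanf formulas, including $\top$
and $\bot$, are in \emph{Hanf normal form}. We use
$\sphere_\sigma(\bar x)$ as a Hanf formula, too. Indeed, it is
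equivalent to $\exists^{\ge1}y:\sphere_\tau(\bar x,y)$, where $\tau$ is
$\sigma$ with its first center repeated at the end.

The existence of Hanf normal forms is traditionally derived from the
following theorem, which we state for comparison only.

\begin{theorem}[Fagin, Stockmeyer, and Vardi \cite{FagSV95}]
  For all $q$ and $f$, there are $d$ and $m$ with the following
  property. If every $d$-sphere with one center has equally many
  realisations in two finite structures of degree $\le f$, or at least
  $m$ in both, then these structures agree on all sentences of
  quantifier rank $\le q$.
\end{theorem}

Thus a sentence is equivalent to the disjunction of the truncated
vectors of sphere counts that occur in its models \cite{EbbF95}. This
gives no algorithm, since one cannot decide whether the disjunction is
empty (see the discussion in \cite{BolK12}).

Bollig and Kuske therefore eliminate one quantifier at a time. Given a
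normal form for $\varphi(\bar x,y)$, they list all spheres of thrice
the radius around $\bar xy$. For each of them, they make a copy of the
normal form and replace every Hanf formula in it by a truth value or by
a Hanf formula with a smaller sphere and a shifted threshold, depending
on a connectivity test. The later constructions \cite{HeiKS16,KusS17}
use normal forms built from Hanf sentences (or more general counting
statements) and sphere formulas, but they retain this inductive scheme.

\section{Construction of a Hanf normal form}

\begin{theorem}[Bollig and Kuske \cite{BolK12}]\label{T-construction}
  There is an algorithm that, given a formula $\Phi$ and $f\ge1$,
  computes an $f$-equivalent formula $\Psi$ in Hanf normal form with no
  additional free variables, in time
  \[
    2^{(f+1)^{2^{O(|\Phi|)}}}\,.
  \]
\end{theorem}

For $f\ge2$, this is the bound $2^{f^{2^{O(|\Phi|)}}}$ stated in
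\cite{BolK12}, since $f+1\le f^2$. For $f=1$, the latter expression is
constant and has to be read with $2$ in place of $f$.

We first write down $\Psi$, then prove one lemma, and finally derive
the theorem. Let $\Phi$ have $n$ free variables and quantifier rank
$q$, and set $N=n+q$, so that $1\le N\le|\Phi|$. We read $\forall$ as
$\neg\exists\neg$. The \emph{level} of an occurrence of a subformula is
$n$ plus the number of quantifiers above it. After renaming, the free
variables of $\Phi$ are $\bar x=(x_1,\dots,x_n)$, and the quantified
subformulas at level $k$ have the form $\exists x_{k+1}:\varphi$. Set
\[
  r_k=3^{N-k}\quad(n\le k\le N)
  \qquad\text{and}\qquad
  s=N\cdot(f+1)^{3^q}\,.
\]
Let $\cU$ be the disjoint union of $N$ copies of every structure with
universe $\{1,\dots,j\}$, for $1\le j\le s$. These copies are the
\emph{blocks} of $\cU$. In a structure of degree $\le f$, a ball of
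radius $\le3^q$ with at most $N$ centers has at most $s$ elements.
Hence Lemma~\ref{L-spheres}(1) yields:
\begin{quote}
  $(*)$ If $\cA$ has degree $\le f$, $1\le|\bar a|\le N$, and
  $d\le3^q$, then $S_d^\cA(\bar a)$ is realised in $\cU$ within each of
  $N$ distinct blocks.
\end{quote}

For $n\le k<N$, $\bar u\in\cU^k$, and $v\in\cU$, put $r=r_{k+1}$ and
$\tau=S_r^\cU(v)$. The \emph{guard} of $v$ at $\bar u$ is the Hanf
sentence
\[
  \gamma_{\bar u,v}=\exists^{\ge m}y:\sphere_\tau(y)\,,
  \quad\text{where }
  m=\bigl|\{w\in B_{2r}^\cU(\bar u)\cup\{v\}\mid
            S_r^\cU(w)\cong\tau\}\bigr|\,.
\]
For a subformula $\varphi$ at level $k$ and $\bar u\in\cU^k$, we define
a Boolean combination $[\varphi]_{\bar u}$ of guards. If $\varphi$ is
atomic, then $[\varphi]_{\bar u}$ is the truth value ($\top$ or $\bot$)
of $\varphi(\bar u)$ in $\cU$. The operation $[\,\cdot\,]_{\bar u}$
commutes with Boolean connectives, and
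\begin{equation}\label{eq:exists}
  [\exists x_{k+1}:\varphi]_{\bar u}
  =\bigvee_{v\in\cU}\bigl(\gamma_{\bar u,v}\land
                          [\varphi]_{\bar uv}\bigr)\,.
\end{equation}
If $\Phi$ is a sentence, let $\Psi=[\Phi]_\varepsilon$. Otherwise, let
\begin{equation}\label{eq:free}
  \Psi=\bigvee_{\bar u\in\cU^n}
       \bigl(\sphere_{S_{r_n}^\cU(\bar u)}(\bar x)\land
             [\Phi]_{\bar u}\bigr)\,.
\end{equation}
This is the whole construction, and $\Psi$ is in Hanf normal form.

Now fix a structure $\cA$ of degree $\le f$. For $n\le k\le N$, we say
that $\bar a\in\cA^k$ and $\bar u\in\cU^k$ \emph{match} if
$S_{r_k}^\cA(\bar a)\cong S_{r_k}^\cU(\bar u)$. In particular, the
empty tuples match if $n=0$.

\begin{lemma}\label{L-extension}
  Let $n\le k<N$, and let $\bar a\in\cA^k$ and $\bar u\in\cU^k$ match.
  \begin{enumerate}[(a)]
  \item For every $b\in\cA$, there is $v\in\cU$ such that
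    $\cA\models\gamma_{\bar u,v}$ and $\bar ab$ matches $\bar uv$.
  \item For every $v\in\cU$ with $\cA\models\gamma_{\bar u,v}$, there
    is $b\in\cA$ such that $\bar ab$ matches $\bar uv$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $r=r_{k+1}$. Since $r_k=3r$, there is an isomorphism
  $\pi\colon S_{3r}^\cA(\bar a)\to S_{3r}^\cU(\bar u)$. Call the
  elements of $B_{2r}^\cA(\bar a)$ and $B_{2r}^\cU(\bar u)$
  \emph{near}, and all other elements \emph{far}. Call $b\in\cA$ and
  $v\in\cU$ \emph{partners} if
  \begin{itemize}
  \item both are near and $v=\pi(b)$, or
  \item both are far and $S_r^\cA(b)\cong S_r^\cU(v)$.
  \end{itemize}
  For partners $b$ and $v$, the tuples $\bar ab$ and $\bar uv$ match by
  Lemma~\ref{L-spheres}(2) and~(3). So it suffices to show that every
  $b\in\cA$ has a partner, and that $v\in\cU$ has a partner if and only
  if $\cA\models\gamma_{\bar u,v}$.

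  A near element $b\in\cA$ has the partner $\pi(b)$. If $b$ is far,
  then $S_r^\cA(b)$ is realised in $N>k$ blocks by $(*)$. One of them
  contains no entry of $\bar u$. The realisation in this block is far,
  and so it is a partner of $b$.

  Now let $v\in\cU$, with $\tau$ and $m$ as in its guard. By
  Lemma~\ref{L-spheres}(3), $\tau$ has equally many near realisations
  in $\cA$ and in $\cU$. If $v$ is near, their number is $m$. Then the
  guard holds in $\cA$, and $v$ has the partner $\pi^{-1}(v)$. If $v$
  is far, their number is $m-1$. Then the guard holds in $\cA$ if and
  only if $\tau$ has a far realisation in $\cA$, that is, if and only
  if $v$ has a partner.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{T-construction}]
  We claim that, for every subformula $\varphi$ at level $k$ and all
  matching tuples $\bar a\in\cA^k$ and $\bar u\in\cU^k$,
  \[
    \cA\models\varphi(\bar a)\iff\cA\models[\varphi]_{\bar u}\,.
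  \]
  We use induction on $\varphi$. Matching tuples satisfy the same
  atomic formulas, and Boolean connectives are immediate. Consider
  $\exists x_{k+1}:\varphi$. If $\cA\models\varphi(\bar ab)$, then the
  element $v$ from Lemma~\ref{L-extension}(a) gives a true disjunct of
  (\ref{eq:exists}) by the induction hypothesis. Conversely, if the
  disjunct for $v$ is true, then the element $b$ from
  Lemma~\ref{L-extension}(b) satisfies $\cA\models\varphi(\bar ab)$,
  again by the induction hypothesis. This proves the claim.

  For sentences, the claim says that $\Phi$ and $\Psi$ agree on $\cA$.
  For $n\ge1$, the sphere formula in (\ref{eq:free}) holds for $\bar a$
  precisely if $\bar a$ matches $\bar u$, and some $\bar u$ does match
  by $(*)$. So the claim gives
  $\cA\models\Phi(\bar a)\iff\cA\models\Psi(\bar a)$. Hence $\Phi$ and
  $\Psi$ are $f$-equivalent.

  It remains to bound the time. There are $2^{s^{O(1)}}$ structures on
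  at most $s$ elements and $N\le s$, so $\cU$ has $2^{s^{O(1)}}$
  elements and can be listed in time $2^{s^{O(1)}}$. A ball in $\cU$
  with at most $N$ centers meets at most $N$ blocks. Thus all spheres
  and thresholds in $\Psi$ have size $s^{O(1)}$. Testing isomorphism by
  trying all bijections, we obtain each guard and each sphere formula
  in time $2^{s^{O(1)}}$. A subformula at level $k$ is translated once
  for each $\bar u\in\cU^k$. This makes at most $|\Phi|\cdot|\cU|^N$
  recursive calls, each of which writes at most $|\cU|$ guards. The
  total time is therefore $|\Phi|\cdot2^{s^{O(1)}}$, and
  $s\le|\Phi|\cdot(f+1)^{3^{|\Phi|}}$.\qed
\end{proof}

\begin{remark}
  The degree bound was used only to bound the size of balls. So the
  same proof gives time $|\Phi|\cdot2^{s^{O(1)}}$ on every class of
  structures whose balls of radius $3^q$ with $N$ centers have at most
  $s$ elements, where $s\ge\max(N,2)$. A bound of this kind is due to
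  \cite{HarHS15}. If $\Psi$ is to mention only spheres of degree
  $\le f$, one omits the other blocks from $\cU$.
\end{remark}

\begin{remark}
  For $n\ge1$, one may wish every Hanf formula in $\Psi$ to have the
  whole list $\bar x$ as its free variables. Consider a guard
  $\exists^{\ge m}y:\sphere_\tau(y)$ within the disjunct for $\bar u$
  in (\ref{eq:free}). Here $\tau$ is an $r$-sphere with $3r\le r_n$.
  Let $\sigma$ be the disjoint union of $S_r^\cU(\bar u)$ and $\tau$.
  Let $p$ count the $w\in B_{2r}^\cU(\bar u)$ that realise $\tau$ while
  $\bar uw$ does not realise $\sigma$. If $\bar a$ matches $\bar u$,
  then by Lemma~\ref{L-spheres} the realisations of $\tau$ in $\cA$ are
  the elements $b$ for which $\bar ab$ realises $\sigma$, together with
  exactly $p$ others. So the guard can be replaced by
  $\exists^{\ge m-p}y:\sphere_\sigma(\bar x,y)$, or by $\top$ if
  $m\le p$. The time bound is unchanged.
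\end{remark}

\section{Optimality}

For completeness, we also reprove the lower bound. We follow the idea
of \cite{BolK12}, which is to hide a labeled tree among many copies of
its parts. The sentences used there compare the labelings of two trees.
This turns out to be unnecessary: it suffices to ask for one large
tree. Let $L$ consist of binary relation symbols $E_0$ and $E_1$ and a
unary one,~$P$.

\begin{theorem}[Bollig and Kuske \cite{BolK12}]\label{T-lower}
  There are sentences $\chi_n$ of size $O(n)$ such that no sentence in
  Hanf normal form of size less than $2^{2^{2^n+1}-1}$ is
  $3$-equivalent to $\chi_n$.
\end{theorem}

Let $\delta_0(x,y)$ be $x=y\lor E_0(x,y)\lor E_1(x,y)$ and, using the
standard doubling trick, let
\[
  \delta_{i+1}(x,y)=\exists z\,\forall x',y':
  \bigl((x'=x\land y'=z)\lor(x'=z\land y'=y)\bigr)\to\delta_i(x',y')\,.
\]
Then $\delta_n(x,y)$ says that a directed path of length $\le2^n$ leads
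from $x$ to $y$. Since variables can be reused, it has size $O(n)$, and
so has
\[
  \chi_n=\exists x\,\forall y:\delta_n(x,y)\to
     \bigl(\exists z:E_0(y,z)\bigr)\land\bigl(\exists z:E_1(y,z)\bigr)\,.
\]
Set $h=2^n+1$. A \emph{labeled tree} is a structure $\cT$ with universe
$\{0,1\}^{\le h}$, with $E_i=\{(w,wi)\mid|w|<h\}$, and with an
arbitrary set $P$. It has degree $3$, and its root witnesses $\chi_n$.
No proper induced substructure of $\cT$ satisfies $\chi_n$. Indeed, if
$w$ is a witness, then the substructure contains $ww'$ for all
$w'\in\{0,1\}^{\le h}$, so $w$ is the root and no node is missing.
Finally, a disjoint union satisfies $\chi_n$ if and only if one of its
summands does.

\begin{lemma}\label{L-lower}
  Let $\psi$ be a sentence in Hanf normal form that is $3$-equivalent
  to $\chi_n$, and let $\cT$ be a labeled tree. Then $\psi$ mentions a
  sphere that, with its center forgotten, is isomorphic to $\cT$.
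\end{lemma}

\begin{proof}
  Suppose not, and let $M\ge1$ bound the thresholds in $\psi$. Let
  $\cD$ be the disjoint union of $M$ copies of $\cT\restriction X$ for
  every nonempty $X\subsetneq\cT$. Then $\chi_n$ fails in $\cD$ and
  holds in $\cD\uplus\cT$.

  Let $\exists^{\ge m}y:\sphere_\tau(y)$ occur in $\psi$, where $\tau$
  is a $d$-sphere. If $\tau$ is not realised in $\cT$, then it has the
  same realisations in $\cD$ and in $\cD\uplus\cT$. If $b$ realises
  $\tau$ in $\cT$, then $X=B_d^\cT(b)$ is a proper subset of $\cT$ by
  assumption. By Lemma~\ref{L-spheres}(1), $b$ also realises $\tau$ in
  $\cT\restriction X$, so both structures contain at least $M\ge m$
  realisations. Hence $\psi$ has the same truth value in $\cD$ and in
  $\cD\uplus\cT$, a contradiction.\qed
\end{proof}

There are $2^{2^{h+1}-1}\ge2^{2^{2^n+1}-1}$ labeled trees. They are
pairwise non-isomorphic, since a bijection that preserves $E_0$ and
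$E_1$ is the identity. By Lemma~\ref{L-lower}, each of them requires
its own Hanf sentence in $\psi$, which proves Theorem~\ref{T-lower}.

\end{document}
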